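\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{Betti numbers in the last row for Veronese and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the first $cd^{n-1}$ non-zero entries in the last row of the graded Betti table of the $d$-th Veronese embedding of $\PP^n$, where $d$ is large and $c>0$ does not depend on $d$. The formula holds for all smooth projective toric varieties, and it comes from a canonical description of the syzygy modules. Previously only the first of these entries was known. We deduce it from a structure theorem for Koszul cycles near Green's vanishing bound, which is valid on every smooth projective variety of dimension at least two.
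\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field $k$ of characteristic zero, with canonical bundle $K$. We write line bundles additively. For line bundles $F$ and $L$, the Koszul cohomology space $K_{p,q}(X;F,L)$ is the homology in the middle of
\begin{multline*}
\bw{p+1}H^0(L)\otimes H^0(F+(q-1)L)\to \bw{p}H^0(L)\otimes H^0(F+qL)\\
\to \bw{p-1}H^0(L)\otimes H^0(F+(q+1)L).
\end{multline*}
We omit $F$ when it is trivial. The dimensions of the spaces $K_{p,q}(X,L)$ form the graded Betti table of $(X,L)$, with $q$ indexing the rows.

If $X$ is toric then this table is determined by a lattice polytope, and one would like to read off its entries from that polytope. For surfaces this problem was taken up by Castryck, Cools, Demeyer and Lemmens~\cite{computing}. In~\cite{canonical} they showed that for Gorenstein weak Fano toric surfaces its solution would also give the canonical Betti tables of the smooth curves on the surface.

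The difficulty lies in the range where several rows are non-zero, because there the Hilbert function only yields alternating sums. Ein and Lazarsfeld~\cite{ELasymp} proved that for very positive $L$ this range covers almost the whole table, and they asked for the size of the entries~\cite[Prob.\,7.3]{ELasymp}. Few exact values are known, even for $\PP^2$; see~\cite{BEGY,computing} for computations in low degree. Lemmens~\cite{lemmens} found the first non-zero entry of row $n$ for every normal lattice polytope, and in~\cite{lemmensSegre} he found certain entries at the end of the linear strand of $\PP^1\times\PP^1$. More recently Lee, Li and Park~\cite{LLP} determined the Betti tables of general curves of large degree. Their work also gives the first non-zero entry of row $2$ for rational surfaces with an effective anticanonical divisor.

\subsection*{Koszul cycles near Green's bound}

Fix line bundles $A$, $H$ and $P$ on $X$, with $H$ ample. For an integer $d$ we put
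\begin{gather*}
B=dH+P,\qquad L=A+B,\\
V=H^0(X,B),\qquad W=H^0(X,A),\qquad N=\dim V,\qquad t=\dim W.
\end{gather*}
Our object of study is the space of Koszul cycles
\[
Z_j=\ker\Big(\bw{j}H^0(L)\otimes V\to \bw{j-1}H^0(L)\otimes H^0(B+L)\Big).
\]
Its elements are the sections $z(x_1,\dots,x_j;x_0)$ of $L^{\boxtimes j}\boxtimes B$ that are alternating in $x_1,\dots,x_j$ and vanish whenever $x_0=x_\nu$ for some $\nu\geq 1$. Green's vanishing theorem~\cite[Thm.\,3.a.1]{green} says that $Z_j=0$ for $j\geq N$. Below this bound there is a natural map
\begin{align*}
\gamma_j:\Sym^jW\otimes\bw{j+1}V&\to Z_j,\\
s^j\otimes v_0\wedge\dots\wedge v_j&\mapsto s(x_1)\cdots s(x_j)\det\big(v_\mu(x_\nu)\big)_{0\leq\mu,\nu\leq j}.
\end{align*}
Cycles of this kind have long been used to prove non-vanishing; see the appendix to~\cite{green}, and~\cite{ELasymp,OP}. Our main result is that in a wide range there are no other cycles, and no relations between these ones.

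\begin{theorem}\label{main}
There is a constant $c>0$, depending only on $X$, $A$, $H$ and $P$, with the following property. For all sufficiently large $d$ and all integers $e$ with $0\leq e\leq cd^{n-1}$, the map $\gamma_{N-1-e}$ is an isomorphism.
\end{theorem}

\subsection*{The last row of the Betti table}

Serre duality turns Theorem~\ref{main} into a statement about row $n$.

\begin{corollary}\label{lastrow}
Let $F=K+A$ and assume that $H^{n-1}(X,F)=H^n(X,F)=0$. Put $p_0=h^0(L)-N-n$. If $d$ is sufficiently large then $K_{p,n}(X;F,L)=0$ for $p<p_0$, and there are canonical isomorphisms
\[
K_{p_0+e,\,n}(X;F,L)^*\cong\Sym^{N-1-e}W\otimes\bw{N-e}V\qquad(0\leq e\leq cd^{n-1}).
\]
\end{corollary}

The main case is $A=-K$, where $F$ is trivial. The hypothesis then holds for all rationally connected varieties. For example, let $d$ be large and let $0\leq e\leq cd^{n-1}$.
\begin{itemize}
\item[\emph{(a)}] Write $S^a=H^0(\PP^n,\cO(a))$, so that $N=\binom{d-1}{n}$ and $p_0=\binom{d+n}{n}-N-n$. As representations of $\mathrm{SL}_{n+1}$ we have
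\[
K_{p_0+e,\,n}(\PP^n,\cO(d))^*\cong\Sym^{N-1-e}(S^{n+1})\otimes\bw{N-e}(S^{d-n-1}).
\]
\item[\emph{(b)}] Let $X$ be the toric variety of a smooth $n$-dimensional lattice polytope $\Gamma$, embedded by $\Delta=d\Gamma$. Let $N$ and $\partial$ be the numbers of interior and boundary lattice points of $\Delta$, and let $t$ be the number of lattice points of the anticanonical polytope. Then
\[
\dim K_{\partial-n+e,\,n}(X,L)=\binom{N}{e}\binom{N-e+t-2}{t-1}.
\]
\end{itemize}
For $e=0$ we recover the formula of~\cite{lemmens}.

For a surface, each entry of row $2$ determines an entry of row $1$. Let $g$ be the number of lattice points of the polygon $\Delta$. Following~\cite{canonical,computing} we write $b_\ell=\dim K_{\ell,1}(X,L)$ and $c_\ell=\dim K_{g-2-\ell,2}(X,L)$.

\begin{corollary}\label{surfaces}
In the setting of (b), let $n=2$ and let $d$ be sufficiently large. For $N-cd\leq\ell\leq N$ and $p=g-1-\ell$ we have
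\[
c_\ell=\binom{N}{\ell}\binom{\ell+t-2}{t-1},\qquad
b_p=c_\ell+p\binom{g-1}{p+1}-2\vol(\Delta)\binom{g-3}{p-1}.
\]
\end{corollary}

In the weak Fano case, the sum formula of~\cite{canonical} says that $c_\ell$ counts the $\ell$-th linear syzygies of a canonical curve in $|L-K|$ that do not come from the surface. For a smooth plane curve of degree $d+3$ and $\ell$ in the above range, this number is therefore $\binom{N}{\ell}\binom{\ell+8}{9}$ with $N=\binom{d-1}{2}$.

These results fall short of a description of the entire table, whose length has order $d^n$. We do not make $c$ explicit and we do not treat singular varieties. Some lower bound on $d$ is needed: for $\PP^2$ with $d=4$ and $e=1$ the formula gives $30$, whereas the true value is $24$. We expect the exponent $n-1$ to be optimal, because the decomposition $L=(A+H)+(B-H)$ starts to produce cycles when $e$ has order $d^{n-1}$, but we do not prove this.

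\subsection*{Method of proof}

We regard Koszul cycles as sections of a kernel sheaf on a space of point configurations, as in the work of Voisin~\cite{voisin} and of Ein and Lazarsfeld~\cite{ELgon}, and we resolve this sheaf by a Buchsbaum--Rim complex. The closest earlier work is~\cite{LLP}, where this is done on symmetric products of a curve, under the assumptions that a Brill--Noether locus has the expected dimension and that $A$ is non-special.

In higher dimension the diagonals destroy the exactness of the complex. We get around this in Section~\ref{sec_curves} by confining each point to a general curve of very large degree. The bundle $A$ is extremely special on such a curve, so the terms of the resolution have a lot of higher cohomology. In Sections~\ref{sec_complexes} and~\ref{sec_vanishing} we sort this cohomology by the set of points that it involves, and we show that none of it contributes in degree zero. The proofs are completed in Section~\ref{sec_proofs}.

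Our main external input is Park's asymptotic vanishing theorem.

\begin{theorem}[see {\cite[Thm.\,1.1]{park}}]\label{parkthm}
Let $F$ be a coherent sheaf on $X$ and let $2\leq q\leq n+1$. There is a constant $c'>0$ such that, for all sufficiently large $d$, one has $K_{p,q}(X;F,dH+P)=0$ for $0\leq p\leq c'd^{q-1}$.
\end{theorem}

\section{Auxiliary curves}\label{sec_curves}

From now on $d$ is large, so that $B$ is very ample. Let $Q$ be the cokernel of the natural map $B^{-1}\to V^*\otimes\cO_X$.

\begin{lemma}\label{onepoint}
There is a constant $c_1>0$ such that for all sufficiently large $d$ and all $0\leq a\leq c_1d^{n-1}$ the natural map
\[
W\otimes\bw{a}V^*\to H^0(X,\bw{a}Q\otimes A)
\]
is bijective.
\end{lemma}

\begin{proof}
The bundle $\bw{a}Q\otimes A$ has a Koszul resolution, which gives a spectral sequence with
\[
E_1^{-m,q}=\bw{a-m}V^*\otimes H^q(X,A-mB)\qquad(0\leq m\leq a).
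\]
Our map is the edge map out of $E_1^{0,0}$. By Kodaira vanishing, only $q=n$ occurs for $m\geq1$. So it suffices to show that $E_2^{-m,n}=0$ for $m=n$ and $m=n+1$. By Serre duality this space is dual to $K_{a-m,m}(X;K-A,B)$, and Theorem~\ref{parkthm} applies.
\end{proof}

Fix a very ample multiple $H_0=m_0H$ and put $\delta=\lfloor d/(3m_0)\rfloor$. For large $d$ the bundle $B-(2\delta+1)H_0$ is globally generated. Given $0\leq e\leq cd^{n-1}$, we write
\[
j=N-1-e,\qquad E=(2t+3)e.
\]
Since $N$ has order $d^n$, we can choose $c>0$ such that for all sufficiently large $d$ one has
\begin{equation}\label{constants}
E\leq c_1d^{n-1},\qquad 2E+2\leq\binom{\delta+n-1}{n-1},\qquad N\geq5E+2.
\end{equation}
This is the constant of Theorem~\ref{main}. The integers $d$ and $e$ are now fixed.

We will work with smooth irreducible curves $C_1,\dots,C_j\subseteq X$ that are all equal if $n=2$ and pairwise disjoint if $n\geq3$. In both cases their union $C$ is a smooth curve. For $J\subseteq\{1,\dots,j\}$ let $C_J=\prod_{\nu\in J}C_\nu$. A \emph{configuration} on $J$ is a point of $C_J$, which we regard as an effective divisor of degree $|J|$ on $C$. We call it \emph{independent} if it imposes $|J|$ conditions on $V$, and \emph{dependent} otherwise.

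\begin{lemma}\label{curves}
The curves can be chosen such that for all $\nu$:
\begin{itemize}
\item[(i)] the spaces $V$ and $H^0(X,L)$ restrict injectively to $C_\nu$,
\item[(ii)] $W\otimes\bw{a}V^*\to H^0(C_\nu,\bw{a}Q\otimes A)$ is bijective for $0\leq a\leq E$,
\item[(iii)] $H^0(C_\nu,A(D))=W$ for every effective divisor $D$ on $C_\nu$ of degree at most $e$,
\end{itemize}
and such that
\begin{itemize}
\item[(iv)] every configuration of degree at most $2E+2$ is independent.
\end{itemize}
\end{lemma}

\begin{proof}
We take complete intersections of $n-1$ general members of $|mH_0|$, where $m$ is large compared to $d$. If $n\geq3$ we choose the $j$ curves independently of each other, so that they are disjoint. By Serre vanishing, any finite list of vector bundles on $X$ has the same global sections on $C_\nu$ as on $X$ once $m$ is large. This gives (i), and together with Lemma~\ref{onepoint} it gives (ii). The bundle $\omega_{C_\nu}-A$ is the restriction of $K-A+(n-1)mH_0$, so divisors of degree at most $e$ impose independent conditions on its sections. Now (iii) follows from Riemann--Roch and the case $a=0$ of (ii).

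If $n=2$ then $2E+2\leq\delta+1$. Every subscheme of length at most $\delta+1$ imposes independent conditions on $H^0(\delta H_0)$, hence on $V$. This proves (iv) for surfaces.

Let $n\geq3$. Consider a set $D$ of $u\leq2E+2$ distinct points of $X$ that fails to impose independent conditions on $V$, and that is minimal with this property. Write $h(F)$ for the number of conditions that $D$ imposes on $H^0(X,F)$, and put $h=h(\delta H_0)$. Note that $h\leq h(B)<u$.

By minimality, the linear relation between the values of the elements of $V$ at the points of $D$ has no zero coefficient. It defines a perfect pairing between $(\delta H_0)|_D$ and $(B-\delta H_0)|_D$, under which the two spaces of global sections are orthogonal. Hence $h+h(B-\delta H_0)\leq u$. The Hilbert function of a finite set increases strictly until it reaches its cardinality, so
\[
h(B-\delta H_0)\geq h((\delta+1)H_0)>h.
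\]
We conclude that $2h<u$.

Choose $h$ points of $D$ that impose independent conditions on $H^0(\delta H_0)$. The other $u-h$ points lie in the base locus of the sections vanishing at these $h$ points. A prime divisor admits a finite linear projection onto $\PP^{n-1}$, so it imposes at least $\binom{\delta+n-1}{n-1}>h$ conditions on $H^0(\delta H_0)$. Therefore the base locus has dimension at most $n-2$. It follows that the sets $D$ form a constructible subset of $X^u$ of dimension at most
\[
nh+(n-2)(u-h)<(n-1)u.
\]
Passing through a given point imposes $n-1$ conditions on a complete intersection curve. Hence a product of $u$ independently chosen general curves misses this subset, and (iv) follows.
\end{proof}

Let $Y=C_1\times\dots\times C_j$, and let $U\subseteq Y$ be the open set of independent configurations.

\begin{lemma}\label{codim}
The complement of $U$ has codimension at least $e+2$ in $Y$.
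\end{lemma}

\begin{proof}
Suppose that it has an irreducible component $\Sigma$ of codimension $\kappa\leq e+1$. Let $\Sigma'$ be its image in the Hilbert scheme of $j$ points on $C$. Let $D$ be a general point of $\Sigma$. Near $D$ the variety $\Sigma'$ is smooth of codimension $\kappa$, and the spaces $V(-D)$ of sections vanishing on $D$ form a vector bundle on it, of rank at least $N-j+1=e+2$.

Since $D$ is dependent, there is a non-zero principal part
\[
\lambda\in H^0\big((\omega_C-B)(D)|_D\big)
\]
such that $\sum\operatorname{Res}(\lambda v)=0$ for all $v\in V$. Its polar divisor $D_1\leq D$ is again a dependent configuration. So $\deg D_1\geq 2E+3\geq 3e+3$ by Lemma~\ref{curves}(iv).

For $v\in V(-D)$, the product $\lambda v$ lies in $H^0(\omega_C|_D)$, which is the cotangent space of the Hilbert scheme at $D$. We claim that it annihilates the tangent space of $\Sigma'$. Indeed, move $D$ along an arc in $\Sigma'$, and move $v$ along with it. Locally write $v=fw$, where $f$ is an equation of $D$. The derivative $\dot v=\dot fw+f\dot w$ belongs to $V$, and $\lambda f\dot w$ is regular. Hence $\sum\operatorname{Res}(\lambda v\dot f/f)=0$, which is the claim.

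The conormal space of $\Sigma'$ has dimension $\kappa<e+2$. So there is a non-zero $v\in V(-D)$ with $\lambda v=0$ in $H^0(\omega_C|_D)$. This means that $v$ vanishes on $D+D_1$.

On the other hand, $\Sigma$ dominates the product of some $j-\kappa$ of the curves. Thus $D\geq D_0$, where $D_0$ is a general configuration on those curves. At least $\deg D_1-\kappa$ points of $D_0$ occur in $D_1$, and $v$ vanishes doubly at each of them. In total $v$ satisfies at least
\[
(j-\kappa)+(3e+3-\kappa)\geq j+e+1=N
\]
conditions, given by simple and double zeroes at general points. By Lemma~\ref{curves}(i), and because the characteristic is zero, each such condition lowers the dimension of a non-zero subspace of $V$. Hence $v=0$, a contradiction.
\end{proof}

\section{A family of complexes}\label{sec_complexes}

Let $J\subseteq\{1,\dots,j\}$, and let $D$ be a configuration on a set of indices disjoint from $J$. Let $\cD\subseteq C\times C_J$ be the divisor whose fibre over $(x_\nu)$ is $D+\sum_{\nu\in J} x_\nu$. Denote by $\cT_{D,J}$ the dual of the direct image of $B|_{\cD}$ on $C_J$. This is a vector bundle of rank $\deg D+|J|$. Evaluation of sections gives a map
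\[
\cT_{D,J}\to V^*\otimes\cO_{C_J},
\]
whose cokernel we call $\cQ_{D,J}$. For $a\geq 0$ consider the complex
\[
\cE^a_{D,J}:\quad \Sym^a\cT_{D,J}\to\dots\to\bw{a-1}V^*\otimes\cT_{D,J}\to\bw{a}V^*\otimes\cO_{C_J},
\]
placed in degrees $-a,\dots,0$. It resolves $\bw{a}\cQ_{D,J}$ on the open set where $D+\sum x_\nu$ is independent. We define
\[
T^a_D(J)=R\Gamma\big(C_J,\cE^a_{D,J}\otimes A^{\boxtimes J}\big).
\]
The index $D$ is dropped when $D=0$. In particular $T^a(\emptyset)=\bw{a}V^*$ and $\cQ_{\{\nu\}}=Q|_{C_\nu}$.

For $J\subseteq J'$, the pull-back of $\cT_{D,J}$ is a subbundle of $\cT_{D,J'}$, compatibly with the maps to $V^*$. Pulling back and multiplying by sections of $A$ in the new variables gives maps
\[
W^{\otimes(J'\setminus J)}\otimes T^a_D(J)\to T^a_D(J').
\]
We compute derived functors with Godement resolutions, so that these maps are strictly compatible with composition.

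Let $I$ and $I'$ be disjoint sets of indices that are not used by $D$. We define $R^a_D(I;I')$ as the total complex of the cube
\[
J\mapsto W^{\otimes(I\setminus J)}\otimes T^a_D(J\cup I')\qquad(J\subseteq I),
\]
in which the vertex $J$ is placed in degree $|J|-|I|$. Then $R^a_D(\emptyset;I')=T^a_D(I')$. For each further index $\nu$ there is, by construction, a distinguished triangle
\begin{equation}\label{triangle}
W\otimes R^a_D(I;I')\to R^a_D(I;I'\cup\{\nu\})\to R^a_D(I\cup\{\nu\};I').
\end{equation}
We abbreviate $R^a_D(I)=R^a_D(I;\emptyset)$. This complex measures the part of $T^a_D(I)$ that does not come from fewer points. The construction is modelled on the complex that computes the homology of FI-modules~\cite{CE}.

Suppose that $\deg D+|I|\leq2E+2$. By Lemma~\ref{curves}(iv), the sheaves $\cQ_{D,J}$ with $J\subseteq I$ are then vector bundles, and in the definition of $R^a_D(I)$ we may replace $\cE^a_{D,J}$ by $\bw{a}\cQ_{D,J}$. In particular
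\begin{equation}\label{lowerbound}
H^q(R^a_D(I))=0\qquad\text{for }q<-|I|.
\end{equation}
Exterior multiplication makes $\bigoplus_aH^q(R^a_D(I))$ a graded module over $\bw{}V^*$.

\section{Vanishing results}\label{sec_vanishing}

In this section we show that $R^e(I)$ has no cohomology in degrees $\leq0$ when $I$ is non-empty. Large and small sets $I$ need different arguments. Both use the standard fact that if all derived fibres of a perfect complex have cohomology only in degrees $\geq q$, then the same holds for its derived global sections.

\subsection*{Many points}

Here we write the bundles $\cT_J$ as direct images and exchange the order of integration. Exchanges of this kind also appear in the work on the gonality conjecture~\cite{NP,rathmann}.

\begin{lemma}\label{many}
One has $H^q(R^e(I))=0$ for $q<|I|-2e$.
\end{lemma}

\begin{proof}
For $0\leq m\leq e$, the term of $\cE^e_J$ in degree $-m$ is a direct summand of $\bw{e-m}V^*\otimes\cT_J^{\otimes m}$, compatibly with the maps of the cube. It therefore suffices to show that the cube
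\begin{equation}\label{tensorcube}
J\mapsto W^{\otimes(I\setminus J)}\otimes R\Gamma(C_J,\cT_J^{\otimes m}\otimes A^{\boxtimes J})
\end{equation}
has total cohomology only in degrees $\geq|I|-m$.

Put $G=\omega_C-B$. The residue pairing identifies $\cT_J$ with the direct image of $G(\cD)|_{\cD}$. Under this identification the maps of the cube are induced by inclusions of divisors. Let $\cD^{(1)},\dots,\cD^{(m)}$ be the pull-backs of $\cD$ to $C^m\times C_J$. They meet properly. Hence $\cT_J^{\otimes m}$ is the derived direct image of a Koszul complex on $C^m\times C_J$ whose terms are
\[
G^{\boxtimes m}\Big(\sum_{\mu\in M}\cD^{(\mu)}\Big)\quad\text{in degree }|M|-m,\qquad M\subseteq\{1,\dots,m\}.
\]
This description is functorial in $J$.

Fix $M$. Tensor the corresponding term with $A^{\boxtimes J}$, push it forward to $C^m$, and form the total complex over $J\subseteq I$ as before. The result is a perfect complex on $C^m$. By base change and the K\"unneth formula, its derived fibre at $(y_1,\dots,y_m)$ is
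\[
\bigotimes_{\nu\in I}\Cone\big(W\to R\Gamma(C_\nu,A(y_M))\big),\qquad\text{where }y_M=\sum_{\mu\in M}y_\mu .
\]
By Lemma~\ref{curves}(iii) each factor has cohomology only in degree $1$. So the fibre has cohomology only in degree $|I|$. The subset $M$ therefore contributes to~\eqref{tensorcube} only in degrees $\geq|I|+|M|-m$, as required.
\end{proof}

\subsection*{Few points}

Here we add the points one at a time, using the module structure over the exterior algebra. Put
\[
E_i=E-1-(i-1)(t+1).
\]

\begin{lemma}\label{few}
Let $1\leq i\leq2e$, let $|I|=i$, and let $D$ be a configuration on a set disjoint from $I$. Then
\[
H^q(R^a_D(I))=0\qquad\text{if }-i\leq q\leq0\text{ and }a+q+\deg D\leq E_i.
\]
\end{lemma}

\begin{proof}
The inequalities imply that $a+\deg D\leq E_i+i\leq E$. Since also $i\leq E$, we can work with the vector bundles $\bw{a}\cQ_{D,J}$ and use~\eqref{lowerbound}. We proceed by induction on $i$.

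\medskip
\emph{Step 1: the case $I=\{\nu\}$.} Let $b=\deg D$. We must show that the top arrow of the diagram
\[
\begin{array}{ccc}
W\otimes\bw{a}\cQ_{D,\emptyset}&\longrightarrow&H^0(C_\nu,\bw{a}\cQ_{D,\{\nu\}}\otimes A)\\
\downarrow&&\downarrow\\
W\otimes\bw{a+b}V^*&\longrightarrow&H^0(C_\nu,\bw{a+b}Q\otimes A)
\end{array}
\]
is injective for $a+b\leq E$ and surjective for $a+b\leq E-1$. The vertical arrows are multiplication by a generator $\varepsilon$ of $\bw{b}\cT_{D,\emptyset}\subseteq\bw{b}V^*$.

The kernel of $Q|_{C_\nu}\to\cQ_{D,\{\nu\}}$ is a subbundle of rank $b$, and $\varepsilon$ gives a non-zero section of its determinant. So the right arrow is well defined and injective. The left arrow is injective, and its image consists of the elements that are annihilated by $\cT_{D,\emptyset}$. The bottom arrow is bijective by Lemma~\ref{curves}(ii). This proves injectivity.

Now let $a+b\leq E-1$ and let $\sigma$ be an element of the top right space. Then $\varepsilon\wedge\sigma$ is the image of a unique $\tau\in W\otimes\bw{a+b}V^*$. For $\xi\in\cT_{D,\emptyset}$, the element $\xi\wedge\tau$ maps to $\xi\wedge\varepsilon\wedge\sigma=0$. Hence $\xi\wedge\tau=0$, by Lemma~\ref{curves}(ii) in degree $a+b+1$. So $\tau$ comes from the top left space, and therefore so does $\sigma$.

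\medskip
In the remaining two steps we assume that the lemma holds for some $i<2e$, and we let $|I|=i$.

\medskip
\emph{Step 2: if $a+2+\deg D\leq E_i$, then no non-zero element of $H^1(R^a_D(I))$ is annihilated by $V^*$.} This is a depth argument in the style of the acyclicity lemma of Peskine and Szpiro. For $J\subseteq I$ put
\[
\mathcal G_s=\Sym^sV\otimes\bw{a+s}\cQ_{D,J}.
\]
Multiplication by the identity element of $V\otimes V^*$ gives a complex
\[
0\to\mathcal G_0\to\mathcal G_1\to\mathcal G_2\to\cdots,
\]
which is compatible with the maps of the cube. On each fibre it is a graded piece of the Koszul complex of a linearly independent sequence of linear forms in $\Sym V$. It is therefore exact at $\mathcal G_s$ as long as $a+s$ is less than the rank of $\cQ_{D,J}$. This rank is at least $N-2E\geq 3E+2$ by~\eqref{constants}, so we have exactness for $s\leq i+1$.

Let $\mathcal F_s$ be the cokernel of $\mathcal G_{s-1}\to\mathcal G_s$, where $\mathcal F_0=\mathcal G_0$. We obtain exact sequences
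\[
0\to\mathcal F_s\to\mathcal G_{s+1}\to\mathcal F_{s+1}\to0\qquad(0\leq s\leq i+1).
\]
Write $R(\mathcal F_s)$ and $R(\mathcal G_s)$ for the total complexes of the cubes that are built from these sheaves as in Section~\ref{sec_complexes}. Thus $R(\mathcal G_s)=\Sym^sV\otimes R^{a+s}_D(I)$.

For $1\leq s\leq i+1$ the induction hypothesis gives $H^{1-s}(R(\mathcal G_{s+1}))=0$, because $(a+s+1)+(1-s)=a+2$. Hence $H^{1-s}(R(\mathcal F_s))$ is a quotient of $H^{-s}(R(\mathcal F_{s+1}))$. For $s=i+1$ the latter space is zero, since the cube has dimension $i$. It follows that $H^0(R(\mathcal F_1))=0$. Therefore
\[
H^1(R^a_D(I))\to V\otimes H^1(R^{a+1}_D(I))
\]
is injective, which is the assertion.

\medskip
\emph{Step 3: adding a point.} Let $\nu$ be an index that is not used by $I$ or $D$. Assume that $-i-1\leq q\leq0$ and
\begin{equation}\label{range}
a+q+\deg D\leq E_{i+1}=E_i-t-1.
\end{equation}
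By pushing forward to $C_\nu$ first, we can write $R^a_D(I;\{\nu\})=R\Gamma(C_\nu,\cR\otimes A)$. Here $\cR$ is a perfect complex whose derived fibre at $x$ is $R^a_{D+x}(I)$. By the induction hypothesis and~\eqref{lowerbound}, these fibres have no cohomology in degrees $\leq q$. So $H^q(R^a_D(I;\{\nu\}))=0$. The triangle~\eqref{triangle} now identifies $H^q(R^a_D(I\cup\{\nu\}))$ with the kernel of
\[
W\otimes H^{q+1}(R^a_D(I))\to H^{q+1}(C_\nu,\cR\otimes A).
\]
If $q<0$ then the source vanishes by the induction hypothesis. It also vanishes if $t=0$.

So let $q=0$ and $t\geq1$. Take an element $\sum_\alpha s_\alpha\otimes r_\alpha$ of the kernel, where $s_1,\dots,s_t$ is a basis of $W$. Restricting it to the fibre at $x\in C_\nu$ shows that $\sum_\alpha s_\alpha(x)r_\alpha$ maps to zero in $H^1(R^a_{D+x}(I))$.

Let $\ev_x\in V^*$ denote evaluation at $x$. For every $J\subseteq I$, the kernel of $\cQ_{D,J}\to\cQ_{D+x,J}$ is a line bundle, and $\ev_x$ gives a section of it. Hence multiplication by $\ev_x$ factors as
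\[
\bw{a}\cQ_{D,J}\to\bw{a}\cQ_{D+x,J}\to\bw{a+1}\cQ_{D,J},
\]
compatibly with the maps of the cube. We conclude that
\[
\ev_x\wedge\sum_\alpha s_\alpha(x)r_\alpha=0\qquad\text{for all }x\in C_\nu.
\]
For general points $x_1,\dots,x_t\in C_\nu$, the product $\ev_{x_1}\wedge\dots\wedge\ev_{x_t}$ thus annihilates $\sum_\alpha s_\alpha(x_\beta)r_\alpha$ for each $\beta$. The matrix $(s_\alpha(x_\beta))$ is invertible, so the product annihilates each $r_\alpha$. By Lemma~\ref{curves}(i) such products span $\bw{t}V^*$. Hence $\bw{t}V^*$ annihilates each $r_\alpha$.

By~\eqref{range}, Step 2 applies in each of the exterior degrees $a+t-1,\dots,a+1,a$. Using it in this order, we find that $r_\alpha$ is annihilated by $\bw{t-1}V^*$, then by $\bw{t-2}V^*$, and so on. Finally $r_\alpha=0$, which completes the induction.
\end{proof}

\begin{corollary}\label{degreezero}
The natural map $W^{\otimes j}\otimes\bw{e}V^*\to H^0(T^e(\{1,\dots,j\}))$ is bijective.
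\end{corollary}

\begin{proof}
Let $I$ be non-empty. We claim that $R^e(I)$ has no cohomology in degrees $\leq0$. If $|I|>2e$ then this is Lemma~\ref{many}. If $|I|\leq2e$ then it follows from Lemma~\ref{few} and~\eqref{lowerbound}, because $E_{|I|}\geq E_{2e}=e+t$.

By~\eqref{triangle} and induction on $|I'|$, the same vanishing holds for all $R^e(I;I')$ with $I$ non-empty. Applying~\eqref{triangle} with $I=\emptyset$, we see that $W\otimes T^e(I')\to T^e(I'\cup\{\nu\})$ induces an isomorphism on $H^0$. Now add the indices $1,\dots,j$ one by one.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $J=\{1,\dots,j\}$ and $D=0$, and we omit both from the notation. The complex $\cE^e$ consists of vector bundles in degrees $-e,\dots,0$ on the smooth variety $Y$. By Lemma~\ref{codim}, a vector bundle on $Y$ has no cohomology with supports in $Y\setminus U$ in degrees below $e+2$. So $\cE^e\otimes A^{\boxtimes j}$ has no hypercohomology with these supports in degrees $\leq1$, and its $H^0$ can be computed on $U$. On $U$ the complex $\cE^e$ resolves $\bw{e}\cQ$. Thus Corollary~\ref{degreezero} says that
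\begin{equation}\label{onU}
W^{\otimes j}\otimes\bw{e}V^*\to H^0(U,\bw{e}\cQ\otimes A^{\boxtimes j})
\end{equation}
is bijective.

On $U$ we have an exact sequence
\[
0\to\cK\to V\otimes\cO_U\to\cT^*\to0,
\]
where $\cK=\cQ^*$ has rank $e+1$. Let $\Lambda\subseteq Y$ be the sum of the diagonal divisors $\{x_\mu=x_\nu\}$ with $\mu<\nu$; it is empty if $n\geq3$. Then $\det\cT^*=B^{\boxtimes j}(-\Lambda)$. After choosing a generator of $\det V$ we get identifications
\[
\bw{e}V^*=\bw{j+1}V,\qquad\bw{e}\cQ\otimes A^{\boxtimes j}=\cK\otimes L^{\boxtimes j}(-\Lambda).
\]
We view the latter sheaf as a subsheaf of $V\otimes L^{\boxtimes j}$. Then~\eqref{onU} is, up to sign, the map
\begin{align*}
\Phi:W^{\otimes j}\otimes\bw{j+1}V&\to H^0(X,L)^{\otimes j}\otimes V,\\
s_1\otimes\dots\otimes s_j\otimes v_0\wedge\dots\wedge v_j&\mapsto s_1(x_1)\cdots s_j(x_j)\det\big(v_\mu(x_\nu)\big)_{0\leq\mu,\nu\leq j},
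\end{align*}
followed by restriction of $(x_1,\dots,x_j)$ to $U$. In particular $\Phi$ is injective. Since $\gamma_j$ is the restriction of $\Phi$ to the symmetric tensors, $\gamma_j$ is injective too.

For surjectivity, let $z\in Z_j$ and restrict it to a section of $V\otimes L^{\boxtimes j}$ on $U$. It vanishes along $\Lambda$ because it is alternating. Its value at a configuration of distinct points is an element of $V$ that vanishes at these points. So its image in the vector bundle $\cT^*\otimes L^{\boxtimes j}(-\Lambda)$ is zero on a dense open set, hence everywhere. Therefore $z|_U$ is a section of $\cK\otimes L^{\boxtimes j}(-\Lambda)$.

By~\eqref{onU} there is a $\tau$ such that $z$ and $\Phi(\tau)$ agree on $U$. Lemma~\ref{curves}(i) then gives $z=\Phi(\tau)$. The injective map $\Phi$ commutes with permutations of the $j$ factors up to the sign character. As $z$ is alternating, $\tau$ is symmetric. So $z$ lies in the image of $\gamma_j$.
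\end{proof}

\begin{proof}[Proof of Corollary~\ref{lastrow}]
Let $M_L$ be the kernel of $H^0(L)\otimes\cO_X\to L$, and let $r=h^0(L)-1$ be its rank. For large $d$, the bundles $F+mL$ with $m\geq1$ have no higher cohomology. The exact sequences
\[
0\to\bw{a+1}M_L\to\bw{a+1}H^0(L)\otimes\cO_X\to\bw{a}M_L\otimes L\to0
\]
then give, in the usual way,
\[
K_{p,n}(X;F,L)\cong H^{n-1}(\bw{p+n-1}M_L\otimes(F+L))\cong H^n(\bw{p+n}M_L\otimes F).
\]
The second isomorphism uses that $H^{n-1}(F)=H^n(F)=0$. We have $\det M_L=-L$ and $K-F+L=B$. So by Serre duality the last space is dual to
\[
H^0(\bw{r-p-n}M_L\otimes B)=Z_{r-p-n}.
\]
For $p=p_0+e$ we have $r-p-n=N-1-e$. The corollary now follows from Green's vanishing theorem when $e<0$, and from Theorem~\ref{main} when $e\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{surfaces}]
Take $A=-K$. The spaces $V=H^0(K+L)$ and $W=H^0(-K)$ have bases indexed by the interior lattice points of $\Delta$ and by the lattice points of the anticanonical polygon, respectively. We have $p_0=g-N-2$. So the formula for $c_\ell$ is Corollary~\ref{lastrow} with $e=N-\ell$. The difference $b_p-c_\ell$ is determined by the Hilbert function, and its value is the one stated by~\cite[Lem.\,1.3]{computing}.
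\end{proof}

\end{document}
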